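\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\sO}{\mathcal O}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\eu}{eu}

\begin{document}

\title[Equivariant special $L$-values by finite determinants]
{Equivariant special $L$-values of abelian $t$-modules by finite determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

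\begin{abstract}
We give a short proof of Fang's class number formulas for an abelian
$t$-module twisted by a Galois representation. The $L$-value, and the
regulator times the class number, are shown to be limits of the same sequence
of finite determinants. No crystals, shtukas or nuclear operators are used.
\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

\noindent Throughout, $k$ denotes the field with $q$ elements, $p$ its
characteristic and $F$ a finite extension of $k$. We fix finite extensions
$k(t)\subset K\subset L$, with $L/K$ Galois of group $G$. The integral closures
of $k[t]$ are written $\sO_K$ and $\sO_L$, and $t$ is called $z$ when it is
regarded as an element of these rings. We put
$L_\infty=L\otimes_{k(z)}k((z^{-1}))$. The letter $\fp$ stands for a maximal
ideal of $\sO_K$, and $\deg\fp=[\sO_K/\fp:k]$.

\begin{defn}\label{def:index}
(1) If $Y$ is a finite $F[t]$-module, $|Y|_{F[t]}\in F[t]$ is the
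characteristic polynomial of $t$ acting on the $F$-vector space $Y$.

(2) A lattice in a finite dimensional $F((t^{-1}))$-vector space is the
$F[t]$-span of a basis. For two lattices, $[\Lambda_1:\Lambda_2]$ is the
determinant of an automorphism carrying $\Lambda_1$ onto $\Lambda_2$, scaled by
an element of $F^\times$ so as to be monic.
\end{defn}

The index is transitive, and it equals $|\Lambda_1/\Lambda_2|_{F[t]}$ when
$\Lambda_2\subset\Lambda_1$.

\begin{defn}
An abelian $t$-module $E$ of dimension $n$ over $\sO_K$, in the sense of
\cite{F2}, is given by an operator
$$E(t)=A_0+A_1\tau+\cdots+A_r\tau^r,\qquad A_s\in M_n(\sO_K),\quad
(A_0-zI_n)^n=0,$$
where $\tau$ raises coordinates to the $q$-th power. For an $\sO_K$-algebra $R$,
the $k[t]$-modules $E(R)$ and $\Lie(E)(R)$ are $R^n$ with $t$ acting by $E(t)$
and by $A_0$, respectively. We allow $A_r=0$ and assume $r\geq1$.
\end{defn}

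By Anderson \cite[Proposition 2.1.4]{A}, exactly one series
$\exp_E=\sum_{s\geq0}e_s\tau^s$ with $e_s\in M_n(K)$ and $e_0=I_n$ satisfies
$\exp_E\circ A_0=E(t)\circ\exp_E$, and it has infinite radius of convergence at
every place above $\infty$. It therefore defines a $k[t][G]$-linear map
$\Lie(E)(L_\infty)\to E(L_\infty)$. This fact is needed to state the theorems,
and it is the only result on $t$-modules that we quote.

Let $\rho:G\to\GL_F(V)$ be a finite dimensional representation. For a
$k[G]$-module $Y$ we write $Y_\rho=\Hom_{k[G]}(V,Y)$, on which $F$ acts through
$V$. Operators on $Y$ that commute with $G$ act $F$-linearly on $Y_\rho$. Set
$$W=\Lie(E)(L_\infty)_\rho,\qquad M=\Lie(E)(\sO_L)_\rho,\qquad
U=\big(\exp_E^{-1}(E(\sO_L))\big)_\rho,$$
so that $U=\{w\in W:\exp_Ew\in M\}$.

\begin{defn}
The twisted $L$-value and the twisted class module are
$$L(E,\rho)=\prod_{\fp}
\frac{|\Lie(E)(\sO_L/\fp\sO_L)_\rho|_{F[t]}}{|E(\sO_L/\fp\sO_L)_\rho|_{F[t]}},
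\qquad
H(E,\rho)=\frac{E(L_\infty)_\rho}{E(\sO_L)_\rho+\exp_EW}.$$
\end{defn}

The next two theorems are the main results of Fang's paper \cite{F2}. In the
first, nothing is assumed about the order of $G$ or the ramification of $L/K$.

\begin{thm}[Fang]\label{thm:rho}
The product $L(E,\rho)$ converges in $1+t^{-1}F[[t^{-1}]]$. The action of $F[t]$
extends by continuity to make $W$ a finite dimensional $F((t^{-1}))$-vector
space, in which $M$ and $U$ are lattices. The module $H(E,\rho)$ is finite, and
$$L(E,\rho)=[M:U]\cdot|H(E,\rho)|_{F[t]}.$$
\end{thm}

When $G$ is abelian of order prime to $p$, the ring $k[G]$ is a product of
finite fields $F_i$. Applying Definition \ref{def:index} over each $F_i$ gives
the polynomial $|Y|_{k[t][G]}$ of a finite $k[t][G]$-module, and the notions of
lattice and index over $k((t^{-1}))[G]$. In this case put
$$L(E,G)=\prod_{\fp}
\frac{|\Lie(E)(\sO_L/\fp\sO_L)|_{k[t][G]}}{|E(\sO_L/\fp\sO_L)|_{k[t][G]}},
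\qquad
H(E,G)=\frac{E(L_\infty)}{E(\sO_L)+\exp_E(L_\infty^n)}.$$

\begin{thm}[Fang]\label{thm:G}
Assume that $G$ is abelian and $p\nmid|G|$.

{\rm(1)} The $k((t^{-1}))[G]$-module $\Lie(E)(L_\infty)$ is free of finite rank
and has $\Lie(E)(\sO_L)$ and $\exp_E^{-1}(E(\sO_L))$ as lattices. The module
$H(E,G)$ is finite, the product $L(E,G)$ converges, and
$$L(E,G)=[\Lie(E)(\sO_L):\exp_E^{-1}(E(\sO_L))]\cdot|H(E,G)|_{k[t][G]}.$$

{\rm(2)} For every $\rho$ one has
$L(E,\rho)=\det_{F((t^{-1}))}\big(L(E,G),\,V((t^{-1}))\big)$.
\end{thm}

Our purpose is to give a simpler proof. A basis of $M$ identifies $W/M$ with
$t^{-1}F[[t^{-1}]]^m$. Keeping only the first few powers of $t^{-1}$ cuts the
operator $E(t)$ down to a finite matrix. For the Carlitz module over $k[t]$, for
instance, this is the map $t^{-j}\mapsto t^{1-j}+t^{-qj}$ on the span of
$t^{-1},\ldots,t^{-d}$, with the terms outside that span deleted. For a sequence
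$\psi_N$ of such truncations we prove
\begin{equation}\label{eq:plan}
L(E,\rho)=\lim_{N\to\infty}\det(1-t^{-1}\psi_N)=[M:U]\cdot|H(E,\rho)|_{F[t]}.
\end{equation}
The first equality comes from counting the solutions of a linear congruence. The
second holds because $\psi_N$ is conjugate to the action of $E(t)$ on a finite
submodule of $W/M$, whose inverse image under $\exp_E$ is an explicit lattice.

\begin{rem}
The formula for Drinfeld modules is due to Taelman \cite{T}. It was extended to
$t$-modules in \cite{F1}, and made equivariant for cyclotomic extensions in
\cite{AT}. The proof in \cite{F2} rests on Anderson's trace formula \cite{A1},
the crystals of B\"ockle and Pink \cite{BP}, and determinants of shtuka
cohomology in the manner of Lafforgue \cite{L}.

The most direct earlier method that we know is Taelman's, adapted to $t$-modules
by Demeslay \cite{D} and to group rings in \cite{FGHP,B,GP,FMM}. It has three
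parts: a theory of determinants of nuclear operators, including a commutator
theorem; a trace formula, proved by removing the places of small degree and
factoring the operator; and a theorem expressing a ratio of covolumes as a
nuclear determinant. Here the first part is not needed, and the other two are
replaced by the computations in Lemma \ref{lem:walks} and Proposition
\ref{prop:class}. Another method, based on Stark units and an auxiliary variable,
is due to Angl\`es, Ngo Dac and Tavares Ribeiro \cite{ANT}. Caruso, Gazda and
Lucas \cite{CGL} have recently simplified and extended it, with the help of the
Quillen--Suslin theorem. Several of these papers reach further than \cite{F2},
to other coefficient rings or to identities over group rings that are not
semisimple. We make no claim about those extensions.
\end{rem}

\begin{rem}
Several ingredients are borrowed. Discarding modules with nilpotent Frobenius is
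the basic principle of \cite{BP}, and \cite{F2} uses it to compare Euler
factors, as we do. The grading in Lemma \ref{lem:euler} is standard; compare
\cite[Proposition 1]{T}. The use of the identity $A_0^{q^n}=z^{q^n}I_n$ comes
from \cite{F1,D}. The first equality of \eqref{eq:plan} is a finite form of
Taelman's trace formula, and our proof of it is a combinatorial version of
Dwork's argument \cite{Dw}, which Taguchi and Wan \cite{TW} brought to Drinfeld
modules. The series \eqref{eq:sigma} is the usual device for correcting an
almost invariant subspace, as in the shadowing lemma. We have not found the
construction of Section \ref{sec:class} in earlier proofs of class number
formulas.
\end{rem}

Section \ref{sec:euler} collects finitely many Euler factors into one ratio of
determinants. Sections \ref{sec:trace} and \ref{sec:class} prove the two
equalities of \eqref{eq:plan}, and Section \ref{sec:proofs} deduces the
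theorems. In an expression $\det(1-t^{-1}\theta)$, the letter $t$ is always an
indeterminate and $\theta$ is a finite matrix not involving it. The letter $J$
denotes a positive integer, the precision to which we compute.

\section{Euler factors of $\tau$-modules}\label{sec:euler}

\begin{defn}
A $\tau$-module is an $F\otimes_k\sO_K$-module $P$ with an $F$-linear
endomorphism $\tau$ such that $\tau(au)=a^q\tau(u)$ for $a\in\sO_K$ and
$u\in P$. Both $A_0$ and $E(t)$ act $F$-linearly on $P^n$. For finite $P$ we set
$$\eu(P)=\frac{\det(1-t^{-1}A_0,\,P^n)}{\det(1-t^{-1}E(t),\,P^n)}
\in1+t^{-1}F[[t^{-1}]].$$
\end{defn}

The factor of $L(E,\rho)$ at $\fp$ is $\eu((\sO_L/\fp\sO_L)_\rho)$. The function
$\eu$ is multiplicative in short exact sequences.

\begin{lem}\label{lem:euler}
Let $P$ be a finite $\tau$-module.

{\rm(1)} If $\tau$ is nilpotent on $P$, then $\eu(P)=1$.

{\rm(2)} If $\fp P=0$ and $\deg\fp\geq rJ$, then
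$\eu(P)\equiv1\pmod{t^{-J}}$.
\end{lem}

\begin{proof}
(1) Filter $P$ by the $\tau$-submodules $\ker\tau^j$. On the successive
quotients $\tau=0$, so that $E(t)=A_0$.

(2) Let $d=\deg\fp$, and extend scalars to an algebraic closure $\overline F$ of
$F$. The decomposition $\overline F\otimes_k\sO_K/\fp\simeq\overline F^{\,d}$
grades $\overline F\otimes_FP^n$ by $\Z/d\Z$, in such a way that $A_s\tau^s$ has
degree $s$. In a homogeneous basis, expand $\det(1-t^{-1}E(t))$ into signed
products of entries of the matrices $1-t^{-1}A_0$ and $t^{-1}A_s\tau^s$
$(s\geq1)$. A product uses each row and each column once. So if it is nonzero,
the degrees of its factors add up to a multiple of $d$. The products involving
only the first matrix add up to $\det(1-t^{-1}A_0)$. Every other nonzero product
has at least $d/r\geq J$ factors with $s\geq1$, and is divisible by $t^{-J}$.
\end{proof}

Only finitely many $\fp$ have a given degree, so (2) shows that $L(E,\rho)$
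converges in $1+t^{-1}F[[t^{-1}]]$. The functor $Y\mapsto Y_\rho$ need not be
exact, but the next lemma shows that this does not affect Euler factors.

\begin{lem}\label{lem:collect}
For every nonzero $f\in\sO_K$,
$$\eu\big((\sO_L)_\rho/f(\sO_L)_\rho\big)
=\prod_{\fp\mid f}\eu\big((\sO_L/\fp\sO_L)_\rho\big).$$
\end{lem}

\begin{proof}
Let $\fa=\prod_{\fp\mid f}\fp$. By the Chinese remainder theorem and Lemma
\ref{lem:euler}(1), it is enough to see that $\tau$ is nilpotent on the kernel
and on the cokernel of the map of finite $\tau$-modules
$$(\sO_L)_\rho/f(\sO_L)_\rho\longrightarrow(\sO_L/\fa\sO_L)_\rho.$$
If $u\in(\sO_L)_\rho$ has values in $\fa\sO_L$, then for large $j$ the map
$\tau^ju$ has values in $f\sO_L$, and hence lies in $f(\sO_L)_\rho$. This
settles the kernel.

For the cokernel, lift a given $\bar u\in(\sO_L/\fa\sO_L)_\rho$ to a $k$-linear
map $u:V\to\sO_L$. The group $G$ acts on $\Hom_k(V,L)$ by
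$gu=g\circ u\circ\rho(g)^{-1}$. This action commutes with $\tau$, and $gu-u$ has
values in $\fa\sO_L$. Choose $\alpha\in L$ with $\sum_gg(\alpha)=1$. Take
$c\in1+\fa$ clearing the denominator of $\alpha$ at the primes not dividing
$\fa$, and then $j$ so large that $c\alpha\fa^{q^j}\subset\fa\sO_L$. In the
identity
$$\sum_{g\in G}g(c\alpha\,\tau^ju)
=c\,\tau^ju+\sum_{g\in G}g(c\alpha)\,\tau^j(gu-u),$$
the left side is $G$-invariant and the last sum has values in $\fa\sO_L$. So the
left side is an element of $(\sO_L)_\rho$ that lifts $\tau^j\bar u$.
\end{proof}

\section{Trace formula for truncated operators}\label{sec:trace}

Put $b=q^n$ and $x=z^b\in\sO_K$. Since $A_0^b-xI_n=(A_0-zI_n)^b=0$, the element
$t^b$ acts on $W$ as the scalar $x$. The module $M\subset\Hom_k(V,\sO_L^n)$ is
finitely generated and torsion free over $k[x]=k[t^b]$. As $F[t]$ is integral
over $k[t^b]$, the same is true over $F[t]$. So $M$ is $F[t]$-free, say of rank
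$m$. We have $L_\infty=\sO_L\otimes_{k[x]}k((x^{-1}))$, and $Y\mapsto Y_\rho$
commutes with flat base change. Hence
$$W=M\otimes_{k[x]}k((x^{-1}))=M\otimes_{F[t]}F((t^{-1})).$$
This gives the continuous action of $F((t^{-1}))$ on $W$, and shows that $M$ is
a lattice. From now on we fix a basis and write
$M=F[t]^m\subset W=F((t^{-1}))^m$.

Let $M_0\subset M$ consist of the vectors of degree less than $b$ in $t$. Each
element of $W$ is uniquely a Laurent series in $x^{-1}$ with coefficients in
$M_0$, and $M$ consists of the polynomials in $x$. The operator $A_s\tau^s$
preserves $M$ and satisfies $A_s\tau^sx=x^{q^s}A_s\tau^s$. So there are finitely
many $C_{s,a}\in\End_F(M_0)$, with $0\leq s\leq r$ and $a\geq0$, such that
\begin{equation}\label{eq:matrix}
A_s\tau^s(x^iw)=\sum_ax^{q^si+a}\,C_{s,a}w\qquad(i\in\Z,\ w\in M_0).
\end{equation}

\begin{defn}
Let $I$ be a finite interval of $\Z$ or a finite quotient ring of $\Z$. Let
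$T_{s,a}$ be the $I\times I$ matrix whose $(i',i)$ entry is $1$ if $i'=q^si+a$
and is $0$ otherwise. With a variable $y$, put
$$\Phi_I(y)=\sum_{s,a}y^s\,T_{s,a}\otimes C_{s,a},\qquad
\Delta_I(y)=\det\big(1-t^{-1}\Phi_I(y)\big).$$
The $N$-th truncation of $E(t)$ is $\psi_N=\Phi_{[-N,-1]}(1)$.
\end{defn}

By \eqref{eq:matrix}, $\psi_N$ is the endomorphism of
$$S_N=\bigoplus_{i=1}^Nx^{-i}M_0=\bigoplus_{j=1}^{bN}t^{-j}F^m$$
obtained by applying $E(t)$ and deleting the terms outside $S_N$.

\begin{lem}\label{lem:walks}
Let $Q=q^{(rJ)!}$ and $\Omega=\Z/(Q-1)\Z$. For all large $N$,
$$\frac{\Delta_\Omega(1)}{\Delta_\Omega(0)}\equiv
\frac{\Delta_{[-N,0]}(0)}{\Delta_{[-N,0]}(1)}\pmod{t^{-J}}.$$
\end{lem}

\begin{proof}
Write $F$ as a quotient of a polynomial ring $R$ over $\Z$, and lift the
finitely many $C_{s,a}$ to matrices over $R$. Define $\Phi_I$ and $\Delta_I$ over
$R$ by the same formulas. We shall prove
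\begin{equation}\label{eq:lifted}
\frac{\Delta_\Omega(1)}{\Delta_\Omega(0)}\equiv
\frac{\Delta_{[-N,0]}(q)}{\Delta_{[-N,0]}(1)}\pmod{t^{-J}}
\end{equation}
in $R[[t^{-1}]]$. This implies the lemma, because $q=0$ in $F$.

Since $R\subset R\otimes\Q$, we may compare logarithms. Expanding the powers in
$-\log\Delta_I(y)=\sum_{j\geq1}\tr(\Phi_I(y)^j)\,t^{-j}/j$ gives
\begin{equation}\label{eq:log}
-\log\Delta_I(y)=\sum_\omega\frac{t^{-j}}{j}\,
\tr(C_{s_j,a_j}\cdots C_{s_1,a_1})\;y^{\ell}\,\nu_I(\omega).
\end{equation}
Here $\omega=((s_1,a_1),\ldots,(s_j,a_j))$ runs over the nonempty words,
$\ell=s_1+\cdots+s_j$, and $\nu_I(\omega)=\tr(T_{s_j,a_j}\cdots T_{s_1,a_1})$ is
the number of closed walks
$$i_0,\ldots,i_j\in I,\qquad i_h=q^{s_h}i_{h-1}+a_h,\qquad i_j=i_0.$$
The words with $\ell=0$ cancel from each side of \eqref{eq:lifted}. By
\eqref{eq:log}, it remains to show that for large $N$
\begin{equation}\label{eq:count}
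\nu_\Omega(\omega)=(q^\ell-1)\,\nu_{[-N,0]}(\omega)
\end{equation}
for each of the finitely many words with $j<J$ and $\ell>0$.

We have $i_j=q^\ell i_0+c$ with an integer $c$ depending only on $\omega$. So
the walk closes exactly when
$$(q^\ell-1)\,i_0=-c.$$
As $\ell\leq rJ$, the number $q^\ell-1$ divides $Q-1$. If it does not divide
$c$, there is no solution in $\Z$ or in $\Omega$. If it divides $c$, there are
$q^\ell-1$ solutions in $\Omega$ and one in $\Z$. The closed walk in $\Z$ never
visits a positive integer, since from a positive integer no step goes down and a
step with $s_h>0$ goes up. It therefore lies in $[-N,0]$ for large $N$. This
proves \eqref{eq:count}.
\end{proof}

\begin{prop}\label{prop:trace}
For all large $N$, we have
$L(E,\rho)\equiv\det(1-t^{-1}\psi_N)\pmod{t^{-J}}$.
\end{prop}

\begin{proof}
With $Q$ and $\Omega$ as above, let $f=x^Q-x$ and
$P=(\sO_L)_\rho/f(\sO_L)_\rho$. Every $\fp$ of degree less than $rJ$ divides $f$.
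So $L(E,\rho)\equiv\eu(P)\pmod{t^{-J}}$ by Lemmas \ref{lem:euler}(2) and
\ref{lem:collect}. Now
$$P^n=M/fM=M/(x^{Q-1}-1)M\oplus M/xM.$$
By \eqref{eq:matrix}, $E(t)$ and $A_0$ act as $\Phi_I(1)$ and $\Phi_I(0)$, with
$I=\Omega$ on the first summand and $I=\{0\}$ on the second. No step leads from
$0$ to a negative integer, so $\Phi_{[-N,0]}$ is block triangular and
$\Delta_{[-N,0]}=\Delta_{[-N,-1]}\Delta_{\{0\}}$. Lemma \ref{lem:walks} now gives
$$\eu(P)=\frac{\Delta_\Omega(0)\,\Delta_{\{0\}}(0)}
{\Delta_\Omega(1)\,\Delta_{\{0\}}(1)}
\equiv\frac{\Delta_{[-N,-1]}(1)}{\Delta_{[-N,-1]}(0)}\pmod{t^{-J}}.$$
The last numerator is $\det(1-t^{-1}\psi_N)$. The last denominator is $1$,
because $\Phi_{[-N,-1]}(0)$ is the truncation to $S_N$ of multiplication by $t$,
which is nilpotent.
\end{proof}

\section{Class number formula for truncated operators}\label{sec:class}

In this section we abbreviate $\phi=E(t)$, $\exp=\exp_E$ and $H=H(E,\rho)$. Let
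$X$ be $W/M$ with $t$ acting through $\phi$. Then $\exp:W\to X$ is $F[t]$-linear,
with kernel $U$ and cokernel $H$.

Put $B_i=t^{-i}F[[t^{-1}]]^m\subset W$. The operators $\phi-A_0$ and $\exp-1$ are
series in $\tau$ with bounded coefficients and no constant term. So they are
$O(\|w\|^q)$ as $w\to0$, for the sup norm that $W$ inherits from $L_\infty$. The
same holds for the sup norm of $F((t^{-1}))^m$, since all norms on a finite
dimensional $k((x^{-1}))$-vector space are equivalent. Hence for all large $N$
the number $d=bN$ exceeds $J$ and satisfies
\begin{equation}\label{eq:small}
(\phi-t)B_i\subset B_{i+2J},\qquad(\exp-1)B_i\subset B_{i+2J}
\qquad\text{for all }i\geq d-J.
\end{equation}
For these $i$ the map $\exp:B_i\to B_i$ is bijective, with inverse
$\sum_{j\geq0}(1-\exp)^j$.

\begin{prop}\label{prop:class}
The module $U$ is a lattice in $W$, the module $H$ is finite, and for $N$ as
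above
$$[M:U]\cdot|H|_{F[t]}\equiv\det(1-t^{-1}\psi_N)\pmod{t^{-J}}.$$
\end{prop}

\begin{proof}
Write $S=S_N$, $\psi=\psi_N$ and $B=B_{d+1}$, so that $X=S\oplus B$ as
$F$-vector spaces.

(1) \emph{We move $S$ to a submodule of $X$.} By the definition of $\psi$ and the
bijectivity of $\exp$ on $B$, there is a unique $F$-linear $\lambda:S\to B$ with
$$\phi w=\psi w+\exp(\lambda w)\quad\text{in }X\qquad(w\in S).$$
The convergent series
\begin{equation}\label{eq:sigma}
\sigma=\sum_{j\geq0}t^{-j-1}\lambda\psi^j:\ S\to B
\end{equation}
satisfies $t\sigma=\lambda+\sigma\psi$. Define $\iota:S\to X$ by
$\iota w=w-\exp(\sigma w)$. Then
$$\phi\iota w=\psi w+\exp(\lambda w)-\exp(t\sigma w)
=\psi w-\exp(\sigma\psi w)=\iota\psi w.$$
Also $\iota w\equiv w$ modulo $B$. So $S'=\iota(S)$ is a finite $F[t]$-submodule
of $X$, with
$$X=S'\oplus B,\qquad|S'|_{F[t]}=t^{dm}\det(1-t^{-1}\psi).$$
Let $\Lambda\subset W$ be the $F[t]$-submodule $\exp^{-1}(S')$. The map
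$\exp:W\to X/S'$ has kernel $\Lambda$ and restricts to a bijection $B\to X/S'$.
Hence $W=\Lambda\oplus B$, and there is an exact sequence of $F[t]$-modules
\begin{equation}\label{eq:exact}
0\to U\to\Lambda\xrightarrow{\ \exp\ }S'\to H\to0.
\end{equation}

(2) \emph{We compute $\Lambda$.} Let $w$ be $t^{-d}$ times a standard basis vector
of $F^m$. For $0\leq j<J$, both $t^jw$ and $t^{j+1}w$ lie in $S$, and
\eqref{eq:small} gives $\phi(t^jw)-t^{j+1}w\in B_{d+J}\subset B$. It follows that
$\psi^jw=t^jw$ and $\lambda\psi^jw\in B_{d+J}$ for these $j$. The terms of
\eqref{eq:sigma} with $j\geq J$ have values in $B_{d+J}$ in any case. So
$\sigma w\in B_{d+J}$, and
$$\iota w\equiv w\equiv\exp w\pmod{B_{d+J}}.$$
Since $B_{d+J}=\exp B_{d+J}$, some element of $w+B_{d+J}$ has exponential
$\iota w$, and therefore lies in $\Lambda$. Doing this for each basis vector, we
obtain
$$t^{-d}\gamma M\subset\Lambda\qquad\text{with}\quad
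\gamma\in\GL_m(F[[t^{-1}]]),\quad\gamma\equiv1\pmod{t^{-J}}.$$
From $W=t^{-d}M\oplus B$ and $\gamma B=B$ we get $W=t^{-d}\gamma M\oplus B$. But
$\Lambda$ is also a complement of $B$. So $\Lambda=t^{-d}\gamma M$ is a lattice,
and $[M:\Lambda]=t^{-dm}\det\gamma$.

(3) By \eqref{eq:exact}, $H$ and $\Lambda/U$ are finite. Hence $U$ is a lattice,
and
\begin{align*}
[M:U]\cdot|H|_{F[t]}&=[M:\Lambda]\cdot|\Lambda/U|_{F[t]}\cdot|H|_{F[t]}\\
&=[M:\Lambda]\cdot|S'|_{F[t]}=\det\gamma\cdot\det(1-t^{-1}\psi).
\end{align*}
As $\det\gamma\equiv1\pmod{t^{-J}}$, the proposition follows.
\end{proof}

\section{Proofs of Theorem \ref{thm:rho} and Theorem \ref{thm:G}}
\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:rho}]
Convergence was shown after Lemma \ref{lem:euler}. The assertions on $W$ and $M$
were proved at the start of Section \ref{sec:trace}, and those on $U$ and
$H(E,\rho)$ in Proposition \ref{prop:class}. By Propositions \ref{prop:trace} and
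\ref{prop:class}, the two sides of the formula are congruent modulo $t^{-J}$ for
every $J$. So they are equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:G}]
Write $k[G]=\prod_iF_i$, and let $Y=\bigoplus_iY_i$ be the corresponding
decomposition of a $k[G]$-module $Y$.

(1) Let $\rho_i:G\to F_i^\times$ be the natural representation on $F_i$, with
coefficient field $F_i$. Evaluation at $1$ identifies $Y_{\rho_i}$ with $Y_i$,
and $Y\mapsto Y_i$ is exact. So the $i$-th components of $L(E,G)$, $H(E,G)$,
$\Lie(E)(\sO_L)$ and $\exp_E^{-1}(E(\sO_L))$ are the objects of Theorem
\ref{thm:rho} for $\rho_i$. That theorem gives every assertion except freeness.
By the normal basis theorem, $L_\infty^n$ is free over $k((x^{-1}))[G]$. So the
dimension of its $i$-th component over $F_i((x^{-1}))$ does not depend on $i$.
This dimension is $b$ times the dimension over $F_i((t^{-1}))$, and freeness over
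$k((t^{-1}))[G]$ follows.

(2) We claim that every finite $k[t][G]$-module $Y$ satisfies
\begin{equation}\label{eq:norm}
|Y_\rho|_{F[t]}={\det}_{F[t]}\big(|Y|_{k[t][G]},\,V[t]\big).
\end{equation}
Both sides are multiplicative for direct sums in $V$, and $F[G]$ is a product of
fields. So we may take $V$ to be one of these fields, say $F'$. The map
$k[G]\to F'$ factors through an embedding of some $F_i$, and
$$Y_\rho=\Hom_{F_i}(F',Y_i)\simeq F'\otimes_{F_i}Y_i$$
as $F'[t]$-modules. Each side of \eqref{eq:norm} is therefore the norm of
$|Y_i|_{F_i[t]}$ from $F'[t]$ to $F[t]$. This proves the claim. Apply it to the
numerator and the denominator of each Euler factor, and take the product over
$\fp$. The determinant is multiplicative and continuous, so (2) follows.
\end{proof}

\end{document}
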